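\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\AdS}{\text{AdS}}
\newcommand{\vol}{\text{vol}}
\newcommand{\Sk}{\text{S}^7/\mathbb{Z}_k}

\begin{document}

\begin{center}
{\Large\bf On the entropy of $\AdS_2\times\text{S}^7/\mathbb{Z}_k$ and D0--D8 quantum mechanics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reproduce the holographic central charge of the $\AdS_2\times\Sk\times I$ solutions of massive Type IIA supergravity from the localisation integrand of D0--D8 quantum mechanics, integrated over a real cycle and regulated with D4-branes. We prove that at large $N$ the eigenvalue density is the piecewise cubic function that defines the geometry. The rank and flavour charges give the D0 and F1 Page charges. The Legendre transform of the free energy, which grows as $N^{5/4}$, gives the Bekenstein--Hawking entropy with its exact coefficient. This holds for every $k$, so for both ${\cal N}=8$ and ${\cal N}=6$. We also solve the D8 junction conditions, which exclude the gluing previously used to make $I$ compact. The match covers all the compact solutions that remain, and a family with AdS$_4$ asymptotics.
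\end{abstract}

\tableofcontents

\section{Introduction}

The entropy of an extremal black hole is encoded in its AdS$_2$ throat, and obtaining it from a quantum theory is a basic test of any proposed dual \cite{SV,BHZ}. Most successful tests start from a higher-dimensional CFT. Much less is known when the dual is expected to be a matrix quantum mechanics.

A highly symmetric example is the family of $\AdS_2\times\text{S}^7\times I$ solutions of Dibitetto and Passias \cite{DP}, which arise from D0--F1--D8 intersections \cite{Imamura}. They have OSp$(8|2)$ symmetry and are fixed by a locally cubic function $h$ on $I$. Lozano, Macpherson and Passias \cite{LMP} introduced their ${\cal N}=6$ orbifolds, glued local solutions along D8-branes, and proposed dual disconnected quivers whose ranks are electric fluxes through AdS$_2$. They found
\begin{equation}\label{intro}
c_{hol}\propto\int_I(2hh''-h'^2)\,dr ,
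\end{equation}
observed that the central charge of their quivers does not reproduce this, and left its field theory derivation as an open problem. Since then the Type IIB relatives of these solutions have been classified \cite{CLM}, and their magnetic charges and weak G$_2$ generalisations have been studied \cite{MP}. To our knowledge \eqref{intro} has not been obtained from a quantum mechanics.

In this paper we obtain it from the ordinary U$(N)$ theory of D0-branes with flavours, and from its $\mathbb{Z}_k$ orbifold, with the rank determined by the \emph{magnetic} flux $F_8$. When the R-symmetry chemical potentials add up to $2\pi i$, the interaction between eigenvalues has short range and zero integral. The large $N$ action of the density $\rho$ therefore starts with $\int\rho'^2$, and its saddle point equation is the Bianchi identity of the Romans mass. We prove that this saddle controls the integral up to corrections $O(N\log N)$, and find
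\begin{equation}\label{main}
x=\pi r,\qquad \rho\,dx=\frac{16}{k}\,h\,dr,\qquad
S=\frac{32\pi}{3k}\int(2hh''-h'^2)\,dr+S_{\rm D4}.
\end{equation}
The first term of $S$ is exactly the area of the internal space over $4G_N$. The second is the explicit contribution of the D4-branes that we use as a regulator.

The comparison requires knowing which global solutions exist. In \cite{LMP,MP} the derivative $h'$ is allowed to change sign at a D8-brane, since the metric and dilaton remain continuous. We show that this violates Einstein's equations, and that every compact solution must then have an OF1 end. Sign changes of $h'$ do occur in the matrix integral, where they are sourced by D4-branes.

Our field theory results concern the localisation integrand on a real cycle, as for sphere partition functions in higher dimensions. The Witten index has the same integrand but a Jeffrey--Kirwan cycle. We do not show that our saddle dominates that cycle, so we do not claim an enumeration of BPS states.

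Several ingredients are known. The integrand is that of \cite{Nekrasov,NP}, with the D4 factor of \cite{KKKLL}. Local large $N$ functionals go back to \cite{HKPT}, and give the $N^{5/3}$ and $N^{5/2}$ laws of D2 and D4-branes in massive Type IIA \cite{GJV,JP}. Geometry has been read from eigenvalue densities in the BMN and polarised IKKT models \cite{AIOS,KMPVZ}, and the AdS$_7$ continuation of \eqref{intro} was matched to a six-dimensional anomaly in \cite{CT}. Our proof uses positivity of the interaction in Fourier space, a standard tool for such integrals \cite{BGK}.

Section \ref{sec:sugra} treats the supergravity solutions. Section \ref{sec:N8} solves the matrix integral and makes the comparison for ${\cal N}=8$, and section \ref{sec:N6} extends this to the orbifolds.

\section{$\AdS_2\times\Sk\times I$ in massive Type IIA}\label{sec:sugra}

In string frame and in the conventions of \cite{LMP}, with $\ell_s=1$, the local solutions are
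\begin{align}
\frac{ds^2}{\sqrt2\pi}&=\frac{\sqrt{h^3h''}}{\Delta}ds^2(\AdS_2)+\sqrt{\frac{h''}{h}}\,dr^2+8\sqrt{\frac{h}{h''}}\,ds^2(\Sk),\nonumber\\
e^{\Phi}&=\frac{2^{5/4}\sqrt\pi}{\sqrt\Delta}\Big(\frac{h}{h''}\Big)^{3/4},\qquad
B_2=-\pi\Big(r+\frac{hh'}{\Delta}\Big)\vol(\AdS_2),\label{sol}\\
F_0&=\frac{h'''}{2\pi},\qquad F_2=-\frac12\Big(h''+\frac{hh'h'''}{\Delta}\Big)\vol(\AdS_2),\nonumber
\end{align}
where $h'''$ is a locally constant integer and
\begin{equation}
\Delta=2hh''-h'^2,\qquad \Delta'=2hh'''.
\end{equation}
In the interior of $I$ we have $h,h'',\Delta>0$. Three kinds of endpoint were identified in \cite{DP,LMP}:
\begin{itemize}
\item an $\mathbb{R}^8/\mathbb{Z}_k$ cap, where $h=h'=0$ and $h''>0$;
\item an O8/D8 system, where $h'=h''=0$ and $h>0$;
\item an OF1-plane, where $\Delta=0$ and $h,h''>0$.
\end{itemize}

From \eqref{sol}, $e^{-2\Phi}\vol_8=2^{10}\pi^3\Delta\,dr\wedge\vol(\Sk)$. Its integral is the volume $V_{int}$. With $G_N=8\pi^6$ and $\text{Vol}(\Sk)=\pi^4/3k$, the Bekenstein--Hawking entropy is
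\begin{equation}\label{SBH}
S_{\rm BH}=\frac{V_{int}}{4G_N}=\frac{32\pi}{3k}\int_I\Delta\,dr .
\end{equation}
The central charge $c_{hol}=3V_{int}/4\pi G_N$ equals $3S_{\rm BH}/\pi$. We work with $S_{\rm BH}$, whose normalisation involves no convention.

The magnetic charges were computed in \cite{MP}. Dualising $F_2$ and $H_3$ gives, up to orientation,
\begin{align}
\frac{1}{(2\pi)^7}\int_{\Sk}C_7&=\frac{16}{k}\Big(\int^rh-\frac{hh'}{3h''}\Big),\qquad dC_7=F_8,\\
\frac{1}{(2\pi)^6}\int_{\Sk}e^{-2\Phi}\star H_3&=\frac8k\Big(\Delta-\frac{2hh'h'''}{3h''}\Big).\label{H7}
\end{align}
The lower limit of $\int^rh$ is a gauge choice for $C_7$. The F1 Page charge, the flux of $e^{-2\Phi}\star H_3-F_0C_7$, is then $\frac8k(\Delta-2h'''\int^rh)$. Across a D8-brane at $r_f$, where $h'''$ drops by one, it jumps by the number $q_f$ of strings ending on that brane. Hence
\begin{equation}\label{charges}
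Q_{\rm D0}=\frac{16}{k}\Big(\int_Ih\,dr-\Big[\frac{hh'}{3h''}\Big]_{\partial I}\Big),\qquad q_f=\frac{16}{k}\int^{r_f}h\,dr .
\end{equation}
We do not require $r_f$ to be an integer. The supergravity limit is
\begin{equation}\label{scaling}
h(r)\to\Lambda^3h(r/\Lambda),\qquad\Lambda\to\infty .
\end{equation}
It keeps $F_0$ fixed, while $ds^2\sim\Lambda$, $e^\Phi\sim\Lambda^{-1/2}$, $Q_{\rm D0},q_f\sim\Lambda^4$ and $S_{\rm BH}\sim\Lambda^5$.

\subsection{Junction conditions}

Write the metric as $e^{2A}ds^2(\AdS_2)+dz^2+e^{2C}ds^2(\Sk)$ and set $D=2A+7C-2\Phi$. Place a D8-brane at $z=0$, with gauge invariant flux ${\cal F}\,\vol(\AdS_2)$. The reduced Lagrangian, multiplied by $(2\pi)^7$, is
\begin{equation}
e^D\big(\dot D^2-2\dot A^2-7\dot C^2\big)-{\cal T}\delta(z)+\dots,\qquad
{\cal T}=\frac{1}{2\pi}e^{(D+7C)/2}\,e^{-A}\sqrt{e^{4A}-{\cal F}^2},
\end{equation}
where a dot is $d/dz$. The omitted curvature, flux and Wess--Zumino terms contribute no $\delta$-functions to the equations of $D$, $C$ and $A$. Integrating these equations across the brane gives the jumps
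\begin{equation}\label{jumps}
[\dot D]=-\tfrac14e^{-D}{\cal T},\qquad[\dot C]=\tfrac14e^{-D}{\cal T},\qquad[\dot A]=\tfrac14e^{-D}\partial_A{\cal T}.
\end{equation}
Thus $\dot D+\dot C$ is continuous. This holds for any number of branes, either sign of the tension and any ${\cal F}$. Smeared F1 or OF1 sources do not change it, because their action depends on neither $D$ nor $C$. On \eqref{sol},
\begin{equation}
e^{D+C}\propto h^2,\qquad e^{4C}\propto h/h'' .
\end{equation}
Continuity of the fields therefore makes $h$, $h''$ and $dz/dr$ continuous, and \eqref{jumps} makes $h'$ continuous. Continuity of $h'^2$ is not enough.

Conversely, let $h$ be $C^2$ with $[h''']=-1$. Then $[F_2]=[F_0]\,{\cal F}\,\vol(\AdS_2)$, as the Bianchi identity requires, with
\begin{equation}\label{calF}
{\cal F}=-\frac{\pi hh'}{\Delta},\qquad e^{4A}-{\cal F}^2=\frac{\pi^2h^2}{\Delta},\qquad e^{-D}{\cal T}\,\frac{dz}{dr}=\frac1{h''}.
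\end{equation}
Equations \eqref{jumps} become $[C']=-[D']=1/(4h'')$ and $[A']=h/\Delta-1/(4h'')$, and \eqref{sol} satisfies them. The flux \eqref{H7} jumps by $16hh'/(3kh'')$. This equals the Born--Infeld displacement $(2\pi)^{-6}\,\text{Vol}(\Sk)\,\partial_{\cal F}{\cal T}$, so the $B_2$ equation holds too. The equation for the position of the brane follows from the others by diffeomorphism invariance. In summary, local solutions can be joined by D8-branes precisely when $h$ is $C^2$ and $h'''$ decreases.

\subsection{Global solutions}\label{sec:global}

Since $h''>0$ and $h'$ is continuous, $h'$ increases strictly along $I$. It vanishes at a cap and at an O8/D8 end. Therefore \emph{a compact solution with endpoints of the three kinds above has at least one OF1 end}. In particular, the mirror-symmetric profiles of \cite{LMP} with two caps or two O8/D8 ends do not solve the equations of motion with D8 sources alone. We will study the following two families.

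\paragraph{Compact solutions.} These do exist. An example with $2n$ D8-branes at $r=0$ is
\begin{equation}
h=n\Big(\frac{7}{24}R^3+Rr^2-\frac16|r|^3\Big),\qquad|r|\le R .
\end{equation}
Here $\Delta$ decreases with $|r|$ and vanishes at $|r|=R$, so both ends are OF1-planes. One finds $Q_{\rm D0}=2nR^4/3k$ and $S_{\rm BH}=232\pi n^2R^5/15k$.

\paragraph{Solutions with AdS$_4$ asymptotics.} For any $\gamma>0$ and $r_1,\dots,r_M>0$ take
\begin{equation}\label{semi}
h=\frac\gamma2r^2+\frac M6r^3-\frac16\sum_{f=1}^M(r-r_f)_+^3,\qquad r\ge0,
\end{equation}
where $(r)_+=\max(r,0)$. There is a cap at $r=0$, and $\Delta>0$ for $r>0$ because $h'''\geq 0$. No negative tension source is present. Beyond the last D8-brane $\kappa\equiv h''$ and $\Delta$ are constant, and the F1 charge is $Q=8\Delta/k$. This region lifts locally to $\AdS_4\times\Sk$ \cite{DLPR,LMP}, with $ds^2(\AdS_4)=d\varrho^2+\cosh^2\!\varrho\,ds^2(\AdS_3)$ and $\sinh\varrho=h'/\sqrt\Delta$. The entropy diverges as $\sinh\varrho$, and its finite part is
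\begin{equation}\label{Sren}
S_{\rm ren}=\frac{32\pi}{3k}\Big(\int_0^R\Delta\,dr-\frac{\Delta h'}{h''}\Big|_{r=R}\Big).
\end{equation}
This is independent of $R$ in the massless region.

\section{The quantum mechanics of the ${\cal N}=8$ solutions}\label{sec:N8}

We now set $k=1$ and consider $N$ D0-branes with gauge group U$(N)$. In ${\cal N}=2$ language there are a vector multiplet, four adjoint chirals $z_I$ and three adjoint Fermi multiplets. The Romans mass is a Chern--Simons term of level $\beta$, and each D8-brane adds a fundamental Fermi multiplet of real mass $m_f$ \cite{BSS}. We also allow fundamental chirals, which shift the effective level the opposite way. We write $s_f=+1$ for a Fermi flavour and $s_f=-1$ for a chiral one. Finally, we allow stacks of $P_j$ D4-branes along $z_1,z_3$ at positions $y_j$. Each D4-brane adds a fundamental hypermultiplet and two Fermi multiplets.

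\subsection{The matrix integral}

Localisation on a circle \cite{HKY,HKKP} leaves eigenvalues $x_i$, whose real part is the vector multiplet scalar and whose imaginary part is the holonomy. A root $x$ contributes $2\sinh\frac x2$. A weight $x$ with chemical potential $\epsilon$ contributes $(2\sinh\frac{x+\epsilon}{2})^{\pm1}$, with the upper sign for a Fermi multiplet and the lower for a chiral. The $z_I$ have potentials $\epsilon_I$, and the adjoint Fermi multiplets have $\epsilon_1+\epsilon_I$ with $I=2,3,4$. Supersymmetry requires $\sum_I\epsilon_I\in2\pi i\mathbb{Z}$. As in \cite{BHZ} we choose the branch
\begin{equation}
\epsilon_I=2\pi ib_I,\qquad b_I>0,\qquad b_1+b_2+b_3+b_4=1 .
\end{equation}
We give the flavours $f$ holonomy $-1$ and integrate each $x_i$ over a real interval. Dropping a factor $(\text{const})^N$,
\begin{equation}\label{Z}
Z=\frac1{N!}\int d^Nx\;e^{X},\qquad X=-\sum_{i<j}w(x_i-x_j)+\sum_iU(x_i),
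\end{equation}
where
\begin{align}
e^{-w(x)}&=\frac{(\cosh x-1)\prod_{I=2}^4\big(\cosh x-\cos2\pi(b_1+b_I)\big)}{\prod_{I=1}^4(\cosh x-\cos2\pi b_I)},\\
U(x)&=-\beta x+\sum_fs_f\log(1+e^{m_f-x})+\sum_jP_j\,u(x-y_j),\label{U}\\
e^{u(x)}&=\frac{\cosh x+\cos\pi(b_2-b_4)}{\cosh x+\cos\pi(b_2+b_4)}.
\end{align}
The last line is the D0--D4 factor of \cite{KKKLL}, evaluated on the potentials $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4-2\pi i)$, which sum to zero. The integrand is non-negative, and $u>0$.

The mass $m_f$ is the chemical potential for the number of strings ending on the $f$-th brane. We therefore define the charges and the entropy by
\begin{equation}\label{Sdef}
n_f=\frac{\partial\log Z}{\partial m_f},\qquad S=\log Z-\sum_fm_fn_f .
\end{equation}

We need the Fourier transforms of $w$ and $u$, with $\hat w(t)=\int w(x)e^{-itx}dx$. For $0\le b\le1$ let
\begin{align}
\ell_b(x)&=|x|-\log(2\cosh x-2\cos2\pi b)=2\sum_{n\ge1}\frac{\cos2\pi nb}{n}e^{-n|x|},\nonumber\\
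\hat\ell_b(t)&=4\sum_{n\ge1}\frac{\cos2\pi nb}{n^2+t^2}=\frac{2\pi\cosh\pi t(1-2b)}{t\sinh\pi t}-\frac2{t^2}.\label{ell}
\end{align}
For $E\subset\{1,2,3,4\}$ put $b_E=\sum_{I\in E}b_I\in[0,1]$. Since $\ell_b=\ell_{1-b}$, we have $w=\frac12\sum_E(-1)^{|E|}\ell_{b_E}$. Also $u=\ell_{(1-b_2-b_4)/2}-\ell_{(1-b_2+b_4)/2}$. Using
$\sum_E(-1)^{|E|}e^{\pm\pi t(1-2b_E)}=\prod_I2\sinh\pi tb_I$ we obtain
\begin{equation}\label{FT}
\hat w(t)=\frac{16\pi\prod_I\sinh\pi tb_I}{t\sinh\pi t},\qquad
\hat u(t)=\frac{4\pi\sinh\pi tb_2\,\sinh\pi tb_4}{t\sinh\pi t}.
\end{equation}
Thus $\hat w>0$ for $t\ne0$, and
\begin{equation}\label{a}
\hat w(t)=2at^2+O(t^4),\qquad a=8\pi^4b_1b_2b_3b_4,\qquad g_0\equiv\hat u(0)=4\pi^2b_2b_4 .
\end{equation}

\subsection{The large $N$ limit}\label{sec:limit}

Equation \eqref{a} suggests that a slowly varying density has the action
\begin{equation}\label{I}
{\cal I}[\rho]=\int\big(-a\rho'^2+V\rho\big)dx+\sum_jg_j\rho(y_j),\qquad V(x)=-\beta x+\sum_fs_f(m_f-x)_+ .
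\end{equation}
To make this precise, fix $\beta$, finitely many $(s_f,m_f)$, and finitely many $(y_j,g_j)$ with $g_j>0$. We call $\rho\ge0$ a \emph{profile} if it is continuous on $\mathbb{R}$, its support is an interval $[x_-,x_+]$ with the $y_j$ in its interior, and for some constant $\mu$
\begin{gather}
2a\rho''=\mu-V-\sum_jg_j\delta(x-y_j)\quad\text{on }(x_-,x_+),\label{saddle}\\
\rho'(x_\pm)=0,\qquad V(x_\pm)<\mu,\qquad\rho'(y_j^+)=-\rho'(y_j^-).\label{bc}
\end{gather}
Let $J$ be any compact interval that contains $[x_-,x_+]$ in its interior and has $V\le\mu$ on $J\setminus[x_-,x_+]$. Such intervals exist by \eqref{bc}. Let $Z_\Lambda$ be the integral \eqref{Z} over $(\Lambda J)^N$, with masses $\Lambda m_f$, positions $\Lambda y_j$ and
\begin{equation}
N=\Lambda^4\int\rho+O(1),\qquad P_j=\Lambda^2g_j/g_0+O(1).
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For every profile, as $\Lambda\to\infty$,}
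\begin{equation}\label{thm1}
\log Z_\Lambda=\Lambda^5\,{\cal I}[\rho]+O(\Lambda^4\log\Lambda),
\end{equation}
\emph{and $\Lambda^{-4}\sum_i\delta(x-x_i/\Lambda)$ converges weakly to $\rho$ in probability. The quantities \eqref{Sdef} satisfy}
\begin{equation}\label{thm2}
\frac{n_f}{\Lambda^4}\to s_f\int_{-\infty}^{m_f}\rho\,dx,\qquad
\frac{S}{\Lambda^5}\to\frac{4a}{3}\int(2\rho\rho''-\rho'^2)\,dx+\frac23\sum_jg_j\rho(y_j),
\end{equation}
\emph{where $\rho''$ is taken pointwise, without its $\delta$-functions. None of these limits depends on $J$.}

\medskip
We prove this by matching lower and upper bounds. Put $\rho_\Lambda(x)=\Lambda^3\rho(x/\Lambda)$, so that $\hat\rho_\Lambda(t)=\Lambda^4\hat\rho(\Lambda t)$. Since $\rho''$ is a finite measure, $|\hat\rho(\tau)|\le\text{const}/(1+\tau^2)$. Plancherel's formula then shows that, whenever $|\psi(t)-1|\le\text{const}\cdot\min(|t|,1)$,
\begin{equation}\label{key}
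\frac1{4\pi}\int2at^2\,\psi(t)\,|\hat\rho_\Lambda|^2dt=\Lambda^5a\int\rho'^2+O(\Lambda^4\log\Lambda).
\end{equation}
Indeed, the error is at most a constant times $\Lambda^5\int\min(|\tau|/\Lambda,1)(1+\tau^2)^{-1}d\tau$.

\paragraph{Lower bound.} Draw the $x_i$ independently with density $p=\rho_\Lambda/\int\rho_\Lambda$. Jensen's inequality gives
\begin{equation}
\log Z_\Lambda\ge-\log N!-N\int p\log p-\frac{N(N-1)}{4\pi}\int\hat w\,|\hat p|^2dt+N\int Up .
\end{equation}
The first two terms are $O(\Lambda^4\log\Lambda)$. The third is evaluated by \eqref{key} with $\psi=\hat w/2at^2$. For the last we use
\begin{equation}\label{Uapprox}
U(x)=\Lambda V(x/\Lambda)+\Lambda^2\sum_jg_j\varphi(x-\Lambda y_j)+O(1),\qquad\varphi=u/g_0,
\end{equation}
uniformly in $x$. Here $\varphi$ is an even probability density with exponential tails. Since $|\rho_\Lambda'|=O(\Lambda^2)$, we have $\varphi*\rho_\Lambda=\rho_\Lambda+O(\Lambda^2)$. The last term is therefore $\Lambda^5\big(\int V\rho+\sum_jg_j\rho(y_j)\big)+O(\Lambda^4)$. This gives the lower bound in \eqref{thm1}.

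\paragraph{Upper bound.} Let $\sigma=\sum_i\delta_{x_i}$. By \eqref{FT} there is $\eta>0$ such that $\hat w=\frac{2\pi}{|t|}\big(1+O(e^{-2\eta|t|})\big)$ and $\hat\varphi=O(e^{-\eta|t|})$ at large $|t|$. Set $\omega=e^{-\eta|t|}\hat w$. We remove the logarithmic singularity of $w$ by defining
\begin{equation}\label{wN}
w_N=w-\log\Big(1+\frac1{N^2x^2}\Big)\le w,\qquad\hat w_N=\hat w-\frac{2\pi}{|t|}\big(1-e^{-|t|/N}\big).
\end{equation}
This function is continuous, with $w_N(0)=O(\log N)$. For $N\geq 2/\eta$ there is a $t_0$ independent of $N$ such that $\hat w_N\ge\omega$ for $|t|\ge t_0$. For $|t|\le t_0$ we have $\hat w_N\ge\omega-2\pi/N$. As $|\hat\sigma|\le N$,
\begin{equation}\label{pair}
\sum_{i<j}w(x_i-x_j)\ge\frac1{4\pi}\int\hat w_N|\hat\sigma|^2dt-\frac N2w_N(0)\ge\frac1{4\pi}\int\omega|\hat\sigma|^2dt-O(N\log N).
\end{equation}

Next we bound $U$ in terms of $G=-2a\,\varphi*\rho_\Lambda''$. Because $\rho=\rho'=0$ at $x_\pm$, on the whole line
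\begin{equation}
-2a\rho''=(V-\mu)\mathbf 1_{[x_-,x_+]}+\sum_jg_j\delta(x-y_j).
\end{equation}
Let $\tilde V$ equal $V$ on $J$, extended continuously by constants outside $J$. It is Lipschitz, and $(V-\mu)\mathbf 1_{[x_-,x_+]}\ge\tilde V-\mu$ everywhere. We rescale, convolve with $\varphi\ge0$ and compare with \eqref{Uapprox}, to find
\begin{equation}\label{onebody}
U\le\Lambda\mu+G+O(1)\qquad\text{on }\Lambda J .
\end{equation}
Combining \eqref{pair} with \eqref{onebody} and completing the square,
\begin{equation}\label{square}
X\le\Lambda\mu N+\frac1{4\pi}\int\frac{|\hat G|^2}{\omega}dt-{\cal R}+O(N\log N),\qquad
{\cal R}=\frac1{4\pi}\int\omega\Big|\hat\sigma-\frac{\hat G}{\omega}\Big|^2dt\geq0 .
\end{equation}
Now $\hat G=2at^2\hat\varphi\hat\rho_\Lambda$, so \eqref{key} applies with $\psi=2at^2\hat\varphi^2/\omega$. Up to the allowed error, the first two terms add to $\Lambda^5(\mu\int\rho+a\int\rho'^2)$. Multiplying \eqref{saddle} by $\rho$ and integrating gives
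\begin{equation}\label{onshell}
\mu\int\rho+a\int\rho'^2={\cal I}[\rho].
\end{equation}
The integration volume is $e^{O(N\log N)}$, so \eqref{thm1} follows.

\paragraph{Density and charges.} By \eqref{square} and the lower bound, the probability that ${\cal R}>K\Lambda^4\log\Lambda$ tends to zero for a large enough constant $K$. Let $\nu_\Lambda=\Lambda^{-4}\sum_i\delta_{x_i/\Lambda}$. Setting $t=\tau/\Lambda$, the bound ${\cal R}\le K\Lambda^4\log\Lambda$ implies $\int\tau^2|\hat\nu_\Lambda-\hat\rho|^2d\tau\to0$ on every bounded range of $\tau$. The measures $\nu_\Lambda$ have bounded mass and are supported in the compact set $J$. Every weak limit point has Fourier transform $\hat\rho$, so $\nu_\Lambda\to\rho$. Since $n_f=s_f\big\langle\sum_i(1+e^{x_i-\Lambda m_f})^{-1}\big\rangle$, the first limit in \eqref{thm2} follows.

\paragraph{Entropy.} Using $V-\sum_fm_f\partial_{m_f}V=xV'$, we now have
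\begin{equation}\label{Slim}
\frac S{\Lambda^5}\to-a\int\rho'^2+\int xV'\rho+\sum_jg_j\rho(y_j).
\end{equation}
Let $\Delta_\rho=2\rho\rho''-\rho'^2$. By \eqref{saddle} and \eqref{bc} it is continuous, vanishes at $x_\pm$, and obeys $a\Delta_\rho'=-V'\rho$. Also $\rho'$ jumps by $-g_j/2a$ at $y_j$. Integration by parts gives
\begin{equation}
\int xV'\rho=a\int\Delta_\rho,\qquad a\int\Delta_\rho=-3a\int\rho'^2+\sum_jg_j\rho(y_j).
\end{equation}
Substituting these in \eqref{Slim} yields the second limit in \eqref{thm2}, and completes the proof.

\subsection{A check: the D0--D4 system}

With $V=0$ and one D4 stack at the origin, the profile is $\rho=\frac{\mu}{4a}\big(\frac g{2\mu}-|x|\big)_+^2$. From now on we absorb $\Lambda$ into the parameters and work at leading order. Equation \eqref{onshell} gives
\begin{equation}
\log Z-\mu N=\frac{g^3}{48a\mu}=-\frac{P^3}{24}\,\frac{\epsilon_2^2\epsilon_4^2}{\epsilon_1\epsilon_3\,\mu}.
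\end{equation}
This is the known free energy of $P$ M5-branes \cite{KN,HHZ}, in the limit described by instanton quantum mechanics \cite{DMZ}. So the real cycle gives the expected answer in a case that is understood independently. At $b_I=\frac14$ the entropy of this system is
\begin{equation}\label{S0}
S_0(P,N)=\pi\sqrt{P^3N/24}.
\end{equation}

\subsection{Geometry and central charge}\label{sec:match}

The rescaling $\rho(x)\to\lambda^{-1}\rho(x/\lambda)$, $a\to\lambda^4a$, $g_j\to\lambda^2g_j$, $(\mu,m_f,y_j)\to\lambda(\mu,m_f,y_j)$ maps profiles to profiles. It preserves $N$ and $n_f$ and multiplies both terms of the entropy by $\lambda$. At fixed charges the first term in \eqref{thm2} is thus proportional to $(b_1b_2b_3b_4)^{1/4}$. It is extremal at the SU(4)-invariant point $b_I=\frac14$, which we now adopt. Then $a=\pi^4/32$ and $g_0=\pi^2/4$.

Define $r$ and $h$ by
\begin{equation}\label{dict}
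x=\pi r,\qquad\rho(x)=\frac{16}{\pi}h(r).
\end{equation}
Away from the D4-branes, \eqref{saddle} becomes $\pi h''=\mu-V$. Hence
\begin{equation}\label{bianchi}
h'''=\beta+\sum_{f:\,r_f>r}s_f,\qquad r_f=m_f/\pi .
\end{equation}
This is the Bianchi identity of $F_0$ with exactly one D8-brane per Fermi multiplet. Moreover $h$ is $C^2$ at each of them, as section \ref{sec:sugra} requires. At a D4 stack $h'$ changes sign, and $P_j=8|h'|$. The theorem now reads
\begin{equation}\label{master}
N=16\int h\,dr,\qquad n_f=16s_f\int_{-\infty}^{r_f}h\,dr,\qquad
S=\frac{32\pi}{3}\Big(\int\Delta\,dr+2\sum_{\rm D4\ stacks}h|h'|\Big).
\end{equation}
For D8-branes, $n_f$ is the F1 charge $q_f$ of \eqref{charges}. The limit $\Lambda\to\infty$ is the supergravity limit \eqref{scaling}.

The two constants in \eqref{dict} are fixed by matching the D8 and F1 charges. The agreement of $32\pi/3$ with \eqref{SBH} is therefore a test with no free parameter. There is a second such test. By \eqref{sol} and \eqref{calF}, the worldvolume field strength $({\cal F}\vol(\AdS_2)-B_2)/2\pi$ of a D8-brane has electric component $e_f=r_f/2$. In AdS$_2$ the potential conjugate to an electric charge is $2\pi e_f$ \cite{Sen}, and this equals $m_f$.

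A profile cannot have $h''>0$ throughout its support without D4-branes, for the reason given in section \ref{sec:global}. This is why the regulator is needed. We now remove it for each family.

\paragraph{Compact solutions.} Take any compact solution. If it has an O8/D8 end, pass to its double cover by reflecting there. This keeps $h$ in $C^2$ and doubles $Q_{\rm D0}$ and $S_{\rm BH}$. At an OF1 end $r_*$ the condition $\Delta=0$ says that $h$ joins in a $C^2$ way onto the parabola
\begin{equation}
\tfrac12h''(r_*)(r-c)^2,\qquad c=r_*-h'(r_*)/h''(r_*).
\end{equation}
If this parabola decreases away from $I$, follow it to its zero. If it increases, follow it to an arbitrary point, place a D4 stack there, and follow the reflected parabola to its zero. The result is a profile. Its Fermi multiplets are the D8-branes. Its chirals sit where $h'''$ increases, that is, at the orientifold loci.

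On all the added pieces $\Delta=0$, so the integral in the entropy \eqref{master} is restricted to $I$. Near the $j$-th stack the profile coincides with that of an isolated D0--D4 system, whose rank we call $N_j$. That system also has $\Delta=0$, so \eqref{master} applied to it shows that the term at the stack equals $S_0(P_j,N_j)$. Finally, the integral of the parabola from $c$ to $r_*$ is $hh'/3h''$ evaluated at $r_*$, which is the boundary term in \eqref{charges}. We conclude that
\begin{equation}\label{compact}
\boxed{\;N=Q_{\rm D0}+\sum_jN_j,\qquad S=S_{\rm BH}+\sum_jS_0(P_j,N_j)\;}
\end{equation}
wherever the D4-branes are placed. Subtracting the isolated regulators leaves exactly the D0 flux and the entropy of the compact solution.

\paragraph{Solutions with AdS$_4$ asymptotics.} Cut \eqref{semi} at any $R$ in the massless region and glue it to its mirror image, with $P=8h'(R)$ D4-branes at the joint. This is a profile with $2M$ Fermi multiplets and no fundamental chirals besides those of the D4-branes. At the joint $2hh'=(h'^3+\Delta h')/\kappa$. With $Q=8\Delta$, equations \eqref{master} and \eqref{Sren} give
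\begin{equation}\label{noncompact}
\boxed{\;S=\frac{\pi}{2\kappa}\Big(\frac{P^3}{24}+PQ\Big)+2S_{\rm ren}\;}
\end{equation}
As the cut is moved, $P$ grows at fixed $\kappa$ and $Q$. The term independent of $P$ is the renormalised entropy of the two copies of the solution.

The mirror profiles of \cite{LMP} with two caps are also profiles in our sense. They are limiting eigenvalue densities once $8|h'|$ D4-branes are added at the mirror point, and \eqref{master} then contains the integral \eqref{intro} for them as well.

\section{The quantum mechanics of the ${\cal N}=6$ solutions}\label{sec:N6}

The orbifold preserving ${\cal N}=6$ acts on the $z_I$ with weights $(1,1,-1,-1)$. Projecting the theory of section \ref{sec:N8} as in \cite{DM} gives a U$(N)^k$ quiver with nodes $\alpha\in\mathbb{Z}_k$. The chirals join neighbouring nodes. One Fermi multiplet joins $\alpha$ to $\alpha+2$, and the other two are adjoint. At $b_I=\frac14$, with $x^\alpha_{ij}=x_i^\alpha-x_j^\alpha$, the integrand is
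\begin{equation}\label{Zk}
\prod_\alpha\Bigg[\frac1{N!}\prod_{i<j}\Big(2\sinh\frac{x^\alpha_{ij}}2\Big)^2\Big(2\cosh\frac{x^\alpha_{ij}}2\Big)^4
\prod_{i,j}\frac{2\cosh\frac12(x_i^\alpha-x_j^{\alpha+2})}{\big(2\cosh(x_i^\alpha-x_j^{\alpha+1})\big)^2}\prod_ie^{U_\alpha(x_i^\alpha)}\Bigg].
\end{equation}
Each $U_\alpha$ has the form \eqref{U}. The flavours and the total level $\beta$ may be shared among the nodes in any fixed way. We take $P_j$ copies of the regular representation for the D4-branes, so every $U_\alpha$ contains the same term $\sum_jP_ju(x-y_j)$.

\subsection{The large $N$ limit of the quiver}

We claim that the theorem of section \ref{sec:limit} holds for \eqref{Zk}, with $\rho$ the density at every node, after the replacements
\begin{equation}\label{replace}
a\to ka,\qquad g_0\to kg_0 .
\end{equation}
Let $\sigma_\alpha=\sum_i\delta_{x_i^\alpha}$, and for $\theta\in\frac{2\pi}{k}\mathbb{Z}_k$ let $\sigma^\theta=\sum_\alpha e^{i\alpha\theta}\sigma_\alpha$. Apart from self-interactions, the two-body part of the exponent is $-\frac1{2k}\sum_\theta\iint w^\theta(x-x')\,d\sigma^\theta(x)\,d\bar\sigma^\theta(x')$, where
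\begin{equation}
w^\theta=\ell_0+(2+\cos2\theta)\,\ell_{1/2}-4\cos\theta\;\ell_{1/4}-2(1-\cos\theta)^2|x| .
\end{equation}
For $\theta\ne0$ the measure $\sigma^\theta$ has zero total mass. On such measures $-|x|$ acts as the Fourier multiplier $2/t^2$, which cancels the last term of \eqref{ell}. The multiplier of $w^\theta$ is therefore
\begin{equation}
\hat w^\theta(t)=\frac{4\pi\big(\cosh\frac{\pi t}2-\cos\theta\big)^2}{t\sinh\pi t}\ge0 .
\end{equation}
For $\theta=0$ this is \eqref{FT}.

\paragraph{Upper bound.} Each $\hat w^\theta$ approaches $2\pi/|t|$ exponentially fast. Making the subtraction \eqref{wN} within each node makes it in every $w^\theta$. The estimate \eqref{pair} then holds for the sum over modes, with $\omega^\theta=e^{-\eta|t|}\hat w^\theta$ and $\eta$ small enough. The one-body part of the exponent is $\frac1k\sum_\theta\int U^\theta d\sigma^\theta$, where $U^\theta=\sum_\alpha e^{-i\alpha\theta}U_\alpha$. In terms of the average $\sigma^0/k$, the mode $\theta=0$ is the problem already solved, with the replacements \eqref{replace}.

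For $\theta\ne0$ the D4 terms cancel in $U^\theta$, which is therefore Lipschitz uniformly in $\Lambda$. Extend it from $\Lambda J$ by constants, and call its derivative $v$, so that $\int|v|^2=O(\Lambda)$. Convolving $U^\theta$ with $\varphi$ changes the exponent by $O(N)$. Since $\sigma^\theta$ has zero mass,
\begin{align}
\Big|\int\varphi*U^\theta\,d\sigma^\theta\Big|&\le\frac1{2\pi}\int\frac{|\hat\varphi(t)\,\hat v(-t)\,\hat\sigma^\theta(t)|}{|t|}dt\nonumber\\
&\le\frac1{8\pi}\int\omega^\theta|\hat\sigma^\theta|^2dt+\frac1{2\pi}\int\frac{\hat\varphi^2\,|\hat v(-t)|^2}{t^2\omega^\theta}dt .
\end{align}
The function $\hat\varphi^2/t^2\omega^\theta$ is bounded, so the last term is $O(\Lambda)$. Each mode with $\theta\neq0$ thus contributes at most $-\frac1{8\pi k}\int\omega^\theta|\hat\sigma^\theta|^2+O(N\log N)$. This proves the upper bound.

\paragraph{Lower bound.} Sampling the nodes independently would cost $O(N\Lambda)$ through the $|x|$ terms, which is too much. We take instead $x_i^\alpha=\zeta_i+\xi_i^\alpha$. Here the $\zeta_i$ have density $p$, the $\xi_i^\alpha$ have the uniform density $\chi$ on $[-\frac12,\frac12]$, and all are independent. The joint density of $(x_i^1,\dots,x_i^k)$ is at most $\max p$, so the entropy term in Jensen's inequality costs at most $O(N\log N)$. Interactions with $i=j$ have expectation $O(N)$ in total. For $i\ne j$ every difference $x_i^\alpha-x_j^{\alpha'}$ has the same distribution, so in expectation the kernels add up to $kw$. The computation of section \ref{sec:limit} then applies with $p*\chi$ in place of $p$. This only multiplies $\psi$ in \eqref{key} by $\hat\chi^2$ and changes the one-body term by $O(\Lambda^4)$.

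The two bounds agree, which gives \eqref{thm1}. As before, the negative terms left in the upper bound force the rescaled $\sigma^0/k$ to converge to $\rho$, and the other rescaled modes to zero. Every node therefore has density $\rho$, and \eqref{thm2} follows.

\subsection{Geometry and central charge}

With \eqref{replace}, the dictionary
\begin{equation}
x=\pi r,\qquad\rho=\frac{16}{\pi k}h,\qquad P_j=\frac8k|h'|
\end{equation}
again turns the saddle point equation into \eqref{bianchi}. All three right-hand sides in \eqref{master} are divided by $k$, which is the $k$-dependence of \eqref{SBH} and \eqref{charges}. This establishes \eqref{main}, with $S_{\rm D4}=\frac{64\pi}{3k}\sum h|h'|$.

For compact solutions \eqref{compact} holds with $S_0=\pi k\sqrt{P^3N/24}$. For the solutions \eqref{semi} we find
\begin{equation}
S=\frac{\pi}{2\kappa}\Big(\frac{k^2P^3}{24}+kPQ\Big)+2S_{\rm ren}.
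\end{equation}
Since $V_{int}$ is invariant under T-duality, the same formulae give the entropy of the corresponding Type IIB $\AdS_2\times\mathbb{CP}^3\times\text{S}^1\times I$ solutions of \cite{LMP}.

\section{Conclusions}

We have shown that the function $h$ defining the $\AdS_2\times\Sk\times I$ solutions is the large $N$ eigenvalue density of a D0-brane matrix integral. The integral reproduces the D8 junction conditions, the D0 and F1 charges and the entropy, including all numerical coefficients and for every $k$. This supplies the field theory computation of the central charge \eqref{intro} that was missing in \cite{LMP}. It also accounts for the difficulty found there: the electric flux $h''$, which was taken as a rank, appears here as the local chemical potential $(\mu-V)/\pi$ for D0-branes. On the gravity side, we found that $h'$ must be continuous across D8-branes, so that compact solutions need an OF1 end.

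Some questions remain open:
\begin{itemize}
\item We have not related the real cycle to the Jeffrey--Kirwan cycle, nor constructed the superconformal fixed point. Both would be needed to read $S$ as a count of its states.
\item OF1 ends enter the matrix integral as fundamental chirals. This reproduces their classical geometry, but does not settle whether these singularities are allowed in string theory at large charge. The match \eqref{noncompact} does not depend on that question.
\item The D4-branes break SO(8), and we have used them only as a regulator. Their backreacted geometry should have less symmetry than \eqref{sol}, and \eqref{thm2} suggests a formula for its entropy function.
\item D0-branes on other Calabi--Yau fourfold cones should describe the Sasaki--Einstein members of the first branch of \cite{MP}. Agreement at the superconformal R-charges would require $a=\pi^8/\big(96\,\text{Vol}(M_7)\big)$.
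\end{itemize}

\end{document}
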